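\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Minv}{\mathcal M_{inv}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Folding entropy without a degenerate rate]{Upper semi-continuity of folding entropy\\ without a degenerate rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liao and Wang proved that the \emph{folding entropy} of a $C^r$ $(r>1)$ map is upper semi-continuous on sets of measures with a uniform degenerate rate. We study what remains true without this hypothesis. For every $C^r$ map and every convergent sequence of measures, the upward jump of folding entropy is at most $1/(r-1)$ times the loss in the integral of the log-Jacobian. This coefficient is optimal in every dimension.

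For almost every $C^r$ map in the sense of prevalence, with any $1<r\le\infty$ and in any dimension $d$, the folding entropy is upper semi-continuous on the whole set of invariant measures. Among arbitrary measures, it is upper semi-continuous for almost every map at all measures not charging the degenerate set if and only if $r\ge d+1$. Below this threshold, uniform integrability of the doubly iterated logarithm of the Jacobian suffices. A $C^\infty$ example shows that ``almost every'' cannot be replaced by ``every'', even for invariant measures.
\end{abstract}

\maketitle

\section{Introduction}

In Ruelle's approach to non-equilibrium statistical mechanics \cite{Ruelle}, a state is a probability measure $\mu$ on a compact manifold $M$, and the evolution is a smooth map $f:M\to M$ which need not be invertible. The entropy produced in one step is
\[
e_f(\mu)=F_f(\mu)-\Lambda_f(\mu),\qquad \Lambda_f(\mu):=\int\log|\Jac(D_xf)|\,d\mu .
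\]
The term $F_f(\mu)$, the \emph{folding entropy}, is the information about $x$ that cannot be recovered from $fx$. Steady states are obtained as limits, so one needs to know how $F_f$ behaves under weak$^*$ convergence.

Ruelle proved upper semi-continuity under assumptions that keep the Jacobian away from zero. Wu and Zhu \cite{WZ} studied folding entropy for maps with uniformly separated preimages. For a general $C^r$ map, arbitrarily many preimages of a point may gather near the degenerate set $\Sigma_f=\{x:\Jac(D_xf)=0\}$. Liao and Wang \cite[Theorem 1.1]{LW} showed that $F_f$ is nevertheless upper semi-continuous on every set of measures with a \emph{uniform degenerate rate}, which amounts to uniform integrability of $\log|\Jac|$. They also showed by an example that this hypothesis cannot simply be deleted.

In this paper we first replace the hypothesis by a sharp inequality valid for all maps and all measures. We then show that for invariant measures of typical maps no hypothesis is needed.

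\subsection{Folding entropy and degenerate loss}
Let $M$ be a closed connected Riemannian manifold of dimension $d\ge 1$. Let $\cP(M)$ be the space of Borel probability measures with the weak$^*$ topology, and $\Minv(f)$ the set of $f$-invariant ones. With $\epsilon$ the partition into points,
\[
F_f(\mu)=H_\mu(\epsilon\,|\,f^{-1}\epsilon)\in[0,\infty].
\]
Put $\kappa_f(x)=\max\{1,-\log|\Jac(D_xf)|\}\in[1,\infty]$. The \emph{degenerate loss} of a sequence $\mu_n\to\mu$ is
\[
\Delta=\lim_{m\to\infty}\limsup_{n\to\infty}\int_{\{\kappa_f>m\}}\kappa_f\,d\mu_n\in[0,\infty].
\]
If $\Lambda_f(\mu)>-\infty$, then
\begin{equation}\label{eq:loss}
\Delta=\Lambda_f(\mu)-\liminf_{n\to\infty}\Lambda_f(\mu_n).
\end{equation}
A sequence with a uniform degenerate rate has $\Delta=0$. Thus the theorem of Liao and Wang is the case $\Delta=0$ of the following.

\begin{theorem}\label{thm:every}
Let $f:M\to M$ be a $C^r$ map, $1<r<\infty$, and let $\mu_n\to\mu$ in $\cP(M)$. Then
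\begin{equation}\label{eq:main}
\limsup_{n\to\infty}F_f(\mu_n)\le F_f(\mu)+\frac{\Delta}{r-1}.
\end{equation}
\end{theorem}

\begin{cor}\label{cor:every}
For every $a\in\R$, the function $F_f+\frac1{r-1}\Lambda_f=e_f+\frac r{r-1}\Lambda_f$ is upper semi-continuous on $\{\mu\in\cP(M):\Lambda_f(\mu)\ge a\}$. If $f$ is $C^\infty$, then so is $F_f$.
\end{cor}

The coefficient $1/(r-1)$ is familiar from the theory of symbolic extensions. There it relates the local \emph{metric} entropy of invariant measures to the loss of positive Lyapunov exponents. This is due to Downarowicz and Maass \cite{DM} for interval maps and, in arbitrary dimension, to Luo and Yang \cite{LY} for $r\le2$ and to Tang and Li \cite{TL} for all $r$. Positive exponents do not control the jumps of folding entropy when $d\ge2$; see Theorem \ref{thm:sharp}(ii).

\subsection{Almost every map}
We use ``almost every'' in the sense of prevalence \cite{HSY}, recalled in Section \ref{sec:prelim}. The negligible sets are called \emph{shy}. Our main result places no condition on the invariant measures.

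\begin{theorem}\label{thm:inv}
Let $1<r\le\infty$. For almost every $C^r$ map $f:M\to M$, the folding entropy is upper semi-continuous on $\Minv(f)$. In particular, $f$ has an invariant measure of maximal folding entropy.
\end{theorem}

For arbitrary measures one has to exclude limits that charge $\Sigma_f$. Indeed, two points with the same image can merge at a fold, and their equidistribution has folding entropy $\log 2$. The next theorem says exactly when nothing else has to be excluded.

\begin{theorem}\label{thm:all}
Let $1<r\le\infty$.
\begin{enumerate}
\item[(i)] If $r\ge d+1$, then for almost every $C^r$ map $f$, the function $F_f$ on $\cP(M)$ is upper semi-continuous at every $\mu$ with $\mu(\Sigma_f)=0$.
\item[(ii)] If $r<d+1$, this is false. For a non-shy set of $C^r$ maps, $F_f$ is not upper semi-continuous at any $\mu$ with $F_f(\mu)<\infty$.
\item[(iii)] If $r<d+1$, then almost every $C^r$ map satisfies $\limsup_nF_f(\mu_n)\le F_f(\mu)$ whenever $\mu_n\to\mu$ in $\cP(M)$ and
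\begin{equation}\label{eq:loglog}
\lim_{m\to\infty}\limsup_{n\to\infty}\int_{\{\kappa_f>m\}}\log\kappa_f\,d\mu_n=0 .
\end{equation}
\end{enumerate}
\end{theorem}

Part (i) comes from a uniform bound on the cardinality of the fibres. For generic $C^\infty$ maps such a bound is classical and goes back to Tougeron; see \cite[Chapter VII]{GG} and the related work \cite{CM}. The point of (i) and (ii) is the exact threshold.

For finite $r$, Theorem \ref{thm:inv} rests on two estimates for almost every map:
\[
\sup_{y\in M}\#\{x\in f^{-1}y:\kappa_f(x)\le k\}\le k^{C},\qquad
\sup_{\mu\in\Minv(f)}\mu\{\kappa_f\ge k\}\le Ck^{-\theta}
\]
for all large $k$ and some $\theta>0$. The second is too weak to make $\kappa_f$ integrable. But the first reduces the entropy cost of a point from $\kappa_f$ to $\log\kappa_f$, and for that the second is enough.

\subsection{Applications to interval maps}
For $C^r$ interval maps the folding entropy of an invariant measure equals its metric entropy \cite[Theorem 4.1]{LW}. Hence the interval examples of \cite[Section 5]{LW} are exceptional for every $r$.

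\begin{cor}\label{cor:interval}
Let $1<r<\infty$. For almost every $C^r$ map $f:[0,1]\to(0,1)$, the metric entropy is upper semi-continuous on $\Minv(f)$, and every continuous potential has an equilibrium state.
\end{cor}

For $r\ge2$ almost every interval map is piecewise monotone, and this follows from \cite{MS}. For $1<r<2$ there are open sets of maps with an infinite fibre.

\subsection{Sharpness of the results}

\begin{theorem}\label{thm:sharp}
The following examples exist on every $M$.
\begin{enumerate}
\item[(i)] For each $1<r<\infty$, a $C^r$ map for which \eqref{eq:main} is an equality along some sequence, for each prescribed $\Delta\in(0,\infty)$.
\item[(ii)] If $d\ge2$, a $C^\infty$ map with ergodic measures $\mu_t\to\mu_0$, all having the same positive Lyapunov exponent, such that $F_f(\mu_t)\to\log2$ and $F_f(\mu_0)=0$. The support of $\mu_0$ is disjoint from $\Sigma_f$.
\item[(iii)] For each non-integer $r\in(1,d+1)$, an open set of $C^r$ maps for which upper semi-continuity fails along a sequence with $\sup_n\int\log\kappa_f\,d\mu_n<\infty$.
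\end{enumerate}
\end{theorem}

By (ii), Newhouse's theorem on the metric entropy of $C^\infty$ maps \cite{New} has no analogue for folding entropy. By (iii), for non-integer $r$ the function $\log\kappa_f$ in \eqref{eq:loglog} cannot be replaced by any $o(\log\kappa_f)$.

Section \ref{sec:prelim} collects the tools, and Section \ref{sec:every} proves Theorem \ref{thm:every}. Section \ref{sec:ae} proves the positive results for almost every map, which Section \ref{sec:interval} applies to interval maps. Section \ref{sec:examples} contains the examples.

\section{Preliminaries}\label{sec:prelim}

For non-integer $r$, $C^r$ is the H\"older class. The singular values of a linear map are denoted $\sigma_1\ge\dots\ge\sigma_d$. Positive constants $C,c$ may change from line to line.

\medskip
\noindent{\it - Conditional entropy} (see \cite{Rok}).
Let $\zeta_k$ be refining finite partitions with diameters tending to zero. For a finite partition $\xi$,
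\[
H_\nu(\xi|f^{-1}\epsilon)=\inf_kH_\nu(\xi|f^{-1}\zeta_k),\qquad F_f(\nu)=\lim_i\lim_kH_\nu(\zeta_i|f^{-1}\zeta_k).
\]
Choosing $\zeta_k$ with $f\mu$-null boundaries, we see that $\nu\mapsto H_\nu(\xi|f^{-1}\epsilon)$ is upper semi-continuous at $\mu$ whenever $\mu(\partial\xi)=0$. The second formula shows that $F_f$ is concave. So if $\nu_X$ is the equidistribution on a finite subset $X$ of a fibre,
\begin{equation}\label{eq:mix}
F_f\big((1-t)\mu+t\nu_X\big)\ge(1-t)F_f(\mu)+t\log\#X .
\end{equation}

\noindent{\it - Semi-algebraic sets} (see \cite{BCR,YC}).
A semi-algebraic set has \emph{bounded complexity} if the number of variables and the number and degrees of its defining polynomials are bounded. The coefficients are unrestricted. Bounded complexity is preserved by first-order constructions, and it bounds the number of connected components. A projection of such a set has a section of bounded complexity. Semi-algebraic sets are finite unions of smooth manifolds, and have the same dimension as their closures. Semi-algebraic maps are $C^1$ off a set of lower dimension.

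\begin{pro}[Yomdin--Gromov lemma \cite{Gro,PW,Bur}]\label{prop:YG}
Let $X\subset[-R,R]^n$ be semi-algebraic of dimension at most $d$, and let $k\ge1$. Then $X$ is the union of the images of at most $C$ maps $(0,1)^d\to X$ of class $C^k$ whose derivatives of orders $1,\dots,k$ are bounded by $1$. Here $C$ depends only on $n,d,k,R$ and the complexity of $X$.
\end{pro}

\noindent{\it - Prevalence.}
Our statements do not depend on the Riemannian metric. Fix a smooth embedding $M\subset\R^N$ and use the induced metric; distances $|x-y|$ are Euclidean. For convenience in Sections \ref{sec:interval} and \ref{sec:examples}, we take the embedding to contain an open piece of an affine $d$-plane, the \emph{flat piece}. Sections \ref{sec:every} and \ref{sec:ae} apply to any embedding. Fix $\rho>0$ such that the nearest-point projection $\pi$ is a smooth submersion near the closed $3\rho$-neighborhood of $M$, with normal discs as fibres.

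A subset of $C^r(M,\R^N)$ is \emph{shy} if it lies in a Borel set all of whose translates are null for some fixed compactly supported probability measure. Countable unions of shy sets are shy, and shy sets have empty interior \cite{HSY}. Let $\mathcal U$ be the open set of $G\in C^r(M,\R^N)$ with values in the open $\rho$-neighborhood of $M$. A set $\mathcal E$ of self-maps is called shy if $\{G\in\mathcal U:\pi\circ G\in\mathcal E\}$ is shy. A property holds for \emph{almost every} $C^r$ map if it fails only on a shy set.

\medskip
\noindent{\it - Fibres as zero sets.}
Cover $M$ by finitely many smooth embeddings $\psi:[0,1]^d\to M$ with Lipschitz constant at most $d^{-1/2}$. Let $\cA$ be the compact set of affine maps $A(v)=\Pi(v-y)$, where $y\in M$ and $\Pi:\R^N\to\R^d$ is linear with $\Pi\Pi^*=\mathrm{Id}$. For each $y$ choose such a map $A_y$ with $\ker\Pi=(T_yM)^\perp$.

Let $f=\pi\circ G$, where $G$ has values in the $3\rho$-neighborhood of $M$. Then $A_y\circ G\circ\psi$ vanishes on $\psi^{-1}(f^{-1}y)$. At these points the singular values of its derivative agree with those of $Df$ up to a bounded factor, because $D\pi$ and $\Pi$ have the same kernel along $\pi^{-1}y$.

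\section{Upper semi-continuity of folding entropy for every map}\label{sec:every}

\subsection{Reduction to counting preimages}
Let
\[
\cN_f(k)=\max\Big\{1,\ \sup_{y\in M}\#\{x\in f^{-1}y:\kappa_f(x)\le k\}\Big\}.
\]
As in \cite{LW}, we decompose a neighborhood of $\Sigma_f$ according to the degree of degeneracy.

\begin{pro}\label{prop:criterion}
Let $f$ be $C^1$ and $\mu_n\to\mu$ in $\cP(M)$.
\begin{enumerate}
\item[(a)] Let $\Psi:[1,\infty]\to[0,\infty]$ be increasing, with $\Psi(\infty)=\infty$ and $\Psi(t)\ge\log(\lceil t\rceil^2\cN_f(\lceil t\rceil))$ for all large $t$. Then
\[
\limsup_nF_f(\mu_n)\le F_f(\mu)+\lim_{m\to\infty}\limsup_n\int_{\{\kappa_f>m\}}\Psi(\kappa_f)\,d\mu_n .
\]
\item[(b)] If $\sup_y\#f^{-1}y<\infty$ and $\mu(\Sigma_f)=0$, then $\limsup_nF_f(\mu_n)\le F_f(\mu)$.
\end{enumerate}
\end{pro}

\begin{proof}
Fix a large integer $m$. By compactness and the inverse function theorem, there is a finite partition $\xi$ with $\mu(\partial\xi)=0$ such that $f$ is injective on $E\cap\{\kappa_f\le m\}$ for each $E\in\xi$. For any countable partition $\zeta$,
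\begin{equation}\label{eq:split}
F_f(\mu_n)\le H_{\mu_n}(\xi|f^{-1}\epsilon)+H_{\mu_n}(\zeta)+H_{\mu_n}(\epsilon\,|\,\xi\vee\zeta\vee f^{-1}\epsilon).
\end{equation}
The upper limit of the first term is at most $H_\mu(\xi|f^{-1}\epsilon)\le F_f(\mu)$.

(a) We may assume that the right-hand side is finite, so $\mu_n(\Sigma_f)=0$ for large $n$. Let $\zeta$ consist of $\{\kappa_f\le m\}$ and the sets $E_k=\{\lceil\kappa_f\rceil=k\}$, $k>m$. The last term of \eqref{eq:split} is at most $\sum_{k>m}\mu_n(E_k)\log\cN_f(k)$. The weights $1-1/m$ and $k^{-2}$ $(k>m)$ have sum at most one, so Gibbs' inequality gives
\[
H_{\mu_n}(\zeta)\le-\log(1-1/m)+\sum_{k>m}\mu_n(E_k)\log k^2 .
\]
Let $n\to\infty$ and then $m\to\infty$.

(b) Take $\zeta=\{V,M\setminus V\}$ with $V=\{\kappa_f\ge m\}$. The last term of \eqref{eq:split} is at most $\mu_n(V)\log\sup_y\#f^{-1}y$. Since $V$ is closed, $\limsup_n\mu_n(V)\le\mu(V)$, which tends to zero as $m\to\infty$.
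\end{proof}

\subsection{A covering lemma for polynomials}
We follow Yomdin's method of approximating by Taylor polynomials on small cubes \cite{Yom83,Yom85}. The first half of the next proof is the classical bound for covering numbers by Vitushkin variations; see \cite{YC}. For an integer $K\ge1$, the \emph{$K$-children} of a cube are the $K^d$ closed cubes of its regular subdivision.

\begin{lemma}\label{lem:poly}
Let $P:\R^d\to\R^d$ be a polynomial map of degree less than $r$, and $1\le i\le d$. The set
\[
S=\{u\in[0,1]^d:|P(u)|\le1,\ \sigma_i(D_uP)\ge K\}
\]
meets at most $C_0K^{d-i}$ of the $K$-children of $[0,1]^d$, where $C_0=C_0(d,r)\ge2$.
\end{lemma}

\begin{proof}
The set $S$ has bounded complexity. For $I\subset\{1,\dots,d\}$ let $p_I$ be the coordinate projection onto $\R^I$. Consider a translate of the grid of mesh $1/K$. In each grid cube meeting $S$, take a face of least dimension that meets $S$. This face spans a plane $p_I^{-1}(z)$, where $z\in p_IS$ is a grid point. Its relative boundary misses $S$, so its relative interior contains a whole component of $S\cap p_I^{-1}(z)$.

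Each such plane contains boundedly many components, and each face belongs to at most $2^d$ cubes. Averaging over translates, we find one in which $S$ meets at most
\[
C\sum_IK^{|I|}\Leb(p_IS)
\]
cubes, where $\R^\emptyset$ has measure one. The same bound, with a larger $C$, then holds for the original grid. The terms with $|I|\le d-i$ are at most $K^{d-i}$.

Let $j=|I|>d-i$. Take a section $s:p_IS\to S$ of bounded complexity and put $\Gamma=(s,P\circ s):p_IS\to[-1,1]^{2d}$. Almost everywhere $D\Gamma=(\mathrm{Id},DP)\circ Ds$. The map $Ds$ does not decrease norms. All singular values of $(\mathrm{Id},DP)$ are at least $1$, and $i$ of them are at least $K$. Hence the $j$-dimensional Jacobian of $\Gamma$ is at least $K^{j-(d-i)}$.

On the other hand, this Jacobian is at most the sum of the absolute values of the $j\times j$ minors of $D\Gamma$. Each minor is the Jacobian of a map into $[-1,1]^j$ whose fibres have boundedly many isolated points. By the area formula, its absolute value has bounded integral. Thus $K^{j}\Leb(p_IS)\le CK^{d-i}$.
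\end{proof}

\subsection{Counting non-degenerate zeros}
Put $\alpha=\min\{1,r-1\}$. Let $\|h\|_{1,\alpha}$ be the maximum of $\sup|h|$, $\sup\|Dh\|$ and the $\alpha$-H\"older constant of $Dh$. For $g:[0,1]^d\to\R^d$ and a subcube $Q=x_Q+[0,\ell]^d$, set
\[
g_Q(u)=\ell^{-r}g(x_Q+\ell u),\qquad u\in[0,1]^d .
\]
Call $g$ \emph{normalized} if $\|g\|_{1,\alpha}\le1$ and every $g_Q$ has the form
\begin{equation}\label{eq:taylor}
P+h,\qquad P\text{ a polynomial of degree}<r,\quad\|h\|_{1,\alpha}\le1 .
\end{equation}
By Taylor's formula, every $g$ of sufficiently small $C^r$ norm is normalized. A normalized map has the following two properties.
\begin{enumerate}
\item[(Z1)] In a cube of side $\ell$, the zeros with $\sigma_i(Dg)\ge(K+1)\ell^{r-1}$ meet at most $C_0K^{d-i}$ of the $K$-children.
\item[(Z2)] A zero with $\sigma_d(Dg)\ge\sigma$ is at distance at least $\sigma^{1/\alpha}$ from any other zero.
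\end{enumerate}
Indeed, (Z1) is Lemma \ref{lem:poly} applied to the polynomial in \eqref{eq:taylor}, and (Z2) follows from $|g(x+v)|\ge\sigma|v|-|v|^{1+\alpha}$.

The next count treats each singular value separately. A similar scale-by-scale count of small singular values, for the linearized orbit equations, appears in \cite{TL}. For $d=1$ compare \cite{DM}. Zeros with Jacobian bounded below are also counted in \cite{Per}.

\begin{lemma}\label{lem:count}
For $\vep>0$ and $0<\delta<1$, a normalized map $g$ has at most $C_\vep\delta^{-\frac1{r-1}-\vep}$ zeros with $|\det Dg|\ge\delta$.
\end{lemma}

\begin{proof}
Fix a large integer $K$. At such a zero all singular values lie in $[\delta,1]$. Let $n_i\ge1$ be the least integer with $\sigma_i(Dg)\ge(K+1)K^{-n_i(r-1)}$. Then $n_1\le\dots\le n_d$, and by minimality
\[
K^{n_1+\dots+n_d}\le C_K\delta^{-1/(r-1)} .
\]
There are at most $C_K(1+\log(1/\delta))^d$ possible vectors $(n_i)$. Fix one, and consider the zeros which have this vector.

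Subdivide $[0,1]^d$ repeatedly into $K$-children. In a cube of side $K^{-n}$, apply (Z1) with $i=\#\{l:n_l\le n\}$. Our zeros meet at most $C_0K^{\#\{l:\,n_l>n\}}$ of its children; this is trivially true also when $i=0$. Hence they meet at most $C_0^TK^{n_1+\dots+n_d}$ cubes of side $K^{-T}$.

Take the least $T$ with $\sqrt d\,K^{-T}<\delta^{1/\alpha}$. By (Z2), each of these cubes contains only one of the zeros. Finally $C_0^T\le C_K\delta^{-\log C_0/(\alpha\log K)}$, and it suffices to choose $K$ with $\log C_0/(\alpha\log K)<\vep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every} and Corollary \ref{cor:every}]
For a small $c>0$, all the maps $c\,A_y\circ f\circ\psi$ are normalized. Lemma \ref{lem:count} gives $\cN_f(k)\le C_\vep e^{(\frac1{r-1}+\vep)k}$. Apply Proposition \ref{prop:criterion}(a) with $\Psi(t)=(\frac1{r-1}+2\vep)t$ and let $\vep\to0$. This proves \eqref{eq:main}.

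To check \eqref{eq:loss}, write $\log|\Jac|=\max\{\log|\Jac|,-m\}-(\kappa_f-m)^+$. The first term is continuous, so the right-hand side of \eqref{eq:loss} equals $\lim_m\limsup_n\int(\kappa_f-m)^+d\mu_n$. This is $\Delta$, because for $m'<m$
\[
(\kappa_f-m)^+\le\kappa_f1_{\{\kappa_f>m\}}\le(1-m'/m)^{-1}(\kappa_f-m')^+ .
\]
The corollary follows by passing to subsequences along which $\Lambda_f(\mu_n)$ converges. For a $C^\infty$ map, let $r\to\infty$ in \eqref{eq:main}.
\end{proof}

\section{Upper semi-continuity for almost every map}\label{sec:ae}

Until Subsection \ref{sub:bounded} we fix $1<r<\infty$.

\subsection{Construction of the random perturbation}\label{sub:random}
For $j\ge0$ let $\ell_j=2^{-j}$ and $a_j=\tau(j+1)^{-2}\ell_j^r$, where $\tau\in(0,1)$ is small. Let $Z_j$ be a maximal $\ell_j$-separated subset of $M$, so that $\#Z_j\le C\ell_j^{-d}$. Fix a smooth $\chi:\R^N\to[0,1]$ equal to $1$ on the ball of radius $3$ and to $0$ outside the ball of radius $4$. Define
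\[
\omega=\sum_{j\ge0}\omega_j,\qquad
\omega_j(x)=a_j\sum_{z\in Z_j}\chi\Big(\frac{x-z}{\ell_j}\Big)\Big(u_{j,z}+U_{j,z}\frac{x-z}{\ell_j}\Big).
\]
Here the vectors $u_{j,z}\in\R^N$ and the matrices $U_{j,z}\in\R^{N\times N}$ are independent and uniform in the respective unit balls. We call them the variables at $(j,z)$. Let $\cF_j$ be the $\sigma$-algebra generated by the variables of levels less than $j$.

The supports at each level have bounded overlap, so $\|\omega_j\|_{C^s}\le Ca_j\ell_j^{-s}$ for $0\le s\le r$. The series therefore converges in $C^r$, uniformly in the variables, and the law $\PP$ of $\omega$ has compact support. Choose $\tau$ so that always $\sum_j\sup|\omega_j|<\rho$.

Fix $G\in C^r(M,\R^N)$ with values in the $2\rho$-neighborhood of $M$; for any other $G$, the map $G+\omega$ is never in $\mathcal U$. Put
\[
G_j=G+\sum_{i<j}\omega_i,\qquad f_j=\pi\circ G_j\quad(0\le j\le\infty),\qquad f=f_\infty .
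\]
These maps are bounded in $C^r$, and
\begin{equation}\label{eq:tail}
|G_\infty-G_j|\le C\ell_j^r,\qquad\|DG_\infty-DG_j\|\le C\ell_j^{r-1}.
\end{equation}
Constants may depend on $G$, but not on $\omega$ unless indicated.

\subsection{Estimation of the number of preimages}

\begin{pro}\label{prop:fibres}
Almost surely, $\cN_f(k)\le k^C$ for all large $k$.
\end{pro}

We will show that the cubes containing an almost degenerate zero form a subcritical branching process. The first lemma counts the zeros where the process stops.

\begin{lemma}\label{lem:leaf}
If $g$ is normalized, a cube of side $\ell_j$ contains at most $(j+2)^C$ zeros with $\sigma_d(Dg)\ge\sigma:=3\ell_j^{r-1}$.
\end{lemma}

\begin{proof}
Subdivide repeatedly. If the side at step $t$ is $\ell$, put $\lambda_t=\sigma\ell^{1-r}$ and pass to $K_t$-children with $K_t=\lfloor\lambda_t\rfloor-1$. Then $\lambda_0=3$, $K_t\ge\lambda_t^{1/2}$ and
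\[
\lambda_{t+1}=\lambda_tK_t^{r-1}\ge\lambda_t^{(r+1)/2}.
\]
So after $T\le C\log(j+2)$ steps the cubes have diameter less than $\sigma^{1/\alpha}$. By (Z1) with $i=d$, and by (Z2), there are at most $C_0^T$ such zeros.
\end{proof}

The second lemma bounds the mean number of offspring. It is a quantitative Sard estimate in the spirit of \cite{Yom83}. What matters is that it does not depend on the size of the polynomial part.

\begin{lemma}\label{lem:sard}
Let $g=P+h$ be as in \eqref{eq:taylor}. For $v\in\R^d$, let $Y(v)$ be the number of $K$-children of $[0,1]^d$ containing a point $u$ with
\[
|g(u)+v|\le4K^{-r},\qquad\sigma_d(D_ug)\le4K^{1-r}.
\]
Then $\int_{|v|\le1}Y(v)\,dv\le CK^{-\alpha}$, where $C=C(d,r)$.
\end{lemma}

\begin{proof}
For $|v|\le1$, such points satisfy $|P(u)|\le6$. Apply Proposition \ref{prop:YG} with $k=2$ to the graph of $P$ over $[0,1]^d\cap\{|P|\le6\}$. This set is then covered by boundedly many maps $\phi:(0,1)^d\to[0,1]^d$ with $\phi$ and $P\circ\phi$ bounded in $C^2$. Hence $\|g\circ\phi\|_{1,\alpha}\le C$.

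Divide the domain of each $\phi$ into $K^d$ cubes $R$ of side $1/K$. Each $\phi(R)$ meets boundedly many $K$-children. Suppose that $\phi(R)$ contains a point with $\sigma_d(Dg)\le4K^{1-r}$. Then $\sigma_d(D(g\circ\phi))\le CK^{-\alpha}$ at a point of $R$. So $g(\phi(R))$ lies within $CK^{-1-\alpha}$ of a hyperplane, and it has diameter at most $C/K$. Since $r\ge1+\alpha$, its $4K^{-r}$-neighborhood has volume at most $CK^{-d-\alpha}$. Summing over the at most $CK^d$ pairs $(\phi,R)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fibres}]
Fix a chart $\psi$, and let $g_j^A=c\,A\circ G_j\circ\psi$ for $A\in\cA$. By \eqref{eq:tail} we can fix $c\in(0,1)$ so that all these maps are normalized and
\begin{equation}\label{eq:tail2}
|g^A_\infty-g^A_j|\le\ell_j^r/2,\qquad\|Dg^A_\infty-Dg^A_j\|\le\ell_j^{r-1}/2 .
\end{equation}
Let $n$ be large, and let $K=2^s$ be the least power of two exceeding $n^{(2d+1)/\alpha}$. In this proof $j$ runs over multiples of $s$.

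Fix $A$. Call a dyadic cube of side $\ell_j$ \emph{bad} if it contains a point where
\[
|g_j^A|\le4\ell_j^r\quad\text{and}\quad\sigma_d(Dg_j^A)\le4\ell_j^{r-1}.
\]
Let $\cT_0^A=\{[0,1]^d\}$, and let $\cT^A_{j+s}$ consist of the bad $K$-children of the members of $\cT^A_j$. The family $\cT^A_j$ is $\cF_j$-measurable.

For $j\le n$ and $Q\in\cT^A_j$, let $Y_Q$ be the number of bad $K$-children of $Q$. Choose $z\in Z_j$ with $\psi(Q)$ within $2\ell_j$ of $z$, and freeze all variables except $u_{j,z}$. Then
\[
(g^A_{j+s})_Q=P+h+v,\qquad v=c\tau(j+1)^{-2}\Pi u_{j,z},
\]
where $P+h$ is fixed and of the form \eqref{eq:taylor}, and $\Pi$ is the linear part of $A$. The vector $v$ lies in the unit ball and has density at most $Cn^{2d}$. By Lemma \ref{lem:sard},
\[
\EE[Y_Q\,|\,\cF_j]\le Cn^{2d}K^{-\alpha}\le1/2 .
\]
Since $Y_Q\le K^d$ and $e^t\le1+2t$ on $[0,1]$, we get $\EE[\exp(Y_Q/K^d)\,|\,\cF_j]\le\exp(1/K^d)$.

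Given $\cF_j$, the number $Y_Q$ depends only on variables at pairs $(i,z')$ with $i\ge j$ and $z'$ within $4\ell_j$ of $\psi(Q)$. So the cubes split into a bounded number $C_1$ of classes, in each of which the $Y_Q$ are conditionally independent. H\"older's inequality over the classes gives
\[
\EE\Big[\exp\frac{\#\cT^A_{j+s}}{C_1K^d}\,\Big|\,\cF_j\Big]\le\exp\frac{\#\cT^A_j}{C_1K^d}.
\]
By induction and Markov's inequality, $\PP(\#\cT^A_j>C_1K^dn^2)\le e^{1-n^2}$ for $j\le n$.

Choose a non-random set $\cA_n\subset\cA$ of at most $2^{Cn}$ elements such that every $A\in\cA$ admits $A'\in\cA_n$ with $\|g_j^A-g_j^{A'}\|_{C^1}\le\ell_n^r/2$ for all $j$. By the Borel--Cantelli lemma, almost surely for all large $n$,
\begin{equation}\label{eq:tree}
\#\cT_j^{A'}\le C_1K^dn^2\qquad\text{for all }A'\in\cA_n,\ j\le n .
\end{equation}

Now let $A\in\cA$ be arbitrary, and let $x$ be a zero of $g=g_\infty^A$ with $\sigma_d(D_xg)\ge3\ell_n^{r-1}$. Let $j$ be the least multiple of $s$ with $\sigma_d(D_xg)\ge3\ell_j^{r-1}$. Then $0<j<n+s$. By \eqref{eq:tail2} and the choice of $A'$, at all levels $0,s,\dots,j-s$ the cubes containing $x$ are bad for $A'$. So $x$ lies in a $K$-child of a member of $\cT^{A'}_{j-s}$, and there it is counted by Lemma \ref{lem:leaf}. By \eqref{eq:tree}, the number of such zeros is at most
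\[
n\cdot C_1K^dn^2\cdot K^d\cdot(n+s+2)^C\le n^{C'} .
\]
For $A=A_y$, each point of $f^{-1}y$ in the chart with $\kappa_f\le k$ gives a zero with $\sigma_d(Dg)\ge c'e^{-k}$. Taking $n$ to be a large constant multiple of $k$ and summing over the charts finishes the proof.
\end{proof}

\subsection{Estimation of the recurrence to the degenerate set}

\begin{pro}\label{prop:rec}
There is $\theta>0$ such that, almost surely, for some $C_\omega<\infty$,
\[
\mu\{\kappa_f\ge k\}\le C_\omega k^{-\theta}\qquad\text{for all }\mu\in\Minv(f),\ k\ge1 .
\]
\end{pro}

The scheme of discretizing orbits, applying Borel--Cantelli and reducing close returns to shorter periods comes from Kaloshin and Hunt \cite{KH}. Write $\sigma(x)=\sigma_d(D_xf)$. Fix $L\ge2$ such that all $f_j$ are $L$-Lipschitz and $|\sigma(x)-\sigma(x')|\le L|x-x'|^\alpha$.

\begin{lemma}\label{lem:jet}
Let $x,y\in M$ and $z\in Z_j$ with $|x-z|\le\ell_j$. Condition on all variables except those at $(j,z)$. Then the events $\{\sigma(x)\le\eta\}$ and $\{|fx-y|\le\gamma\}$ have probability at most $C\eta\ell_j/a_j$ and $C\gamma^da_j^{-N}$ respectively. Their intersection has probability at most $C\eta\gamma^da_j^{-N-1}$.
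\end{lemma}

\begin{proof}
Put $U=U_{j,z}$ and $v=u_{j,z}+U(x-z)/\ell_j$. The pair $(v,U)$ has bounded density and bounded support. For a fixed map $\tilde G$,
\[
fx=\pi(\tilde G(x)+a_jv),\qquad D_xf=D\pi\circ\big(D_x\tilde G+a_j\ell_j^{-1}U|_{T_xM}\big).
\]
The $\pi$-preimage of a $\gamma$-ball has volume at most $C\gamma^d$. So the second event confines $v$ to a set of measure at most $C\gamma^da_j^{-N}$.

For fixed $v$, the map $U\mapsto D\pi\circ U|_{T_xM}$ sends Lebesgue measure on the unit ball to a measure on $d\times d$ matrices with bounded density and bounded support. A matrix with $\sigma_d\le\eta$ has a column within $\sqrt d\,\eta$ of the span of the others. So the first event confines $U$ to a set of measure at most $C\eta\ell_j/a_j$. Fubini's theorem gives all three bounds.
\end{proof}

\begin{lemma}\label{lem:return}
There is $\theta\in(0,1)$ such that, almost surely, the following holds for some $c_\omega>0$ and all sufficiently small $\gamma$. If $p\ge1$, $\sigma(x)\le\gamma$ and $|f^px-x|\le\gamma$, then $p\ge c_\omega(\log(1/\gamma))^\theta$.
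\end{lemma}

\begin{proof}
Let $B$ be a large constant. For $1\le p\le j$, let $E_{j,p}$ be the event that some $x$ satisfies $\sigma(x)\le\ell_j^B$ and $|f^px-x|\le\ell_j^B$, with $x,\dots,f^{p-1}x$ pairwise at least $10\ell_j$ apart.

Replace $x$ by the nearest point $x'$ of a fixed $\ell_j^B$-dense set of at most $C\ell_j^{-Bd}$ points. Then $x',\dots,f^{p-1}x'$ are pairwise at least $9\ell_j$ apart, and
\[
\sigma(x')\le\eta:=2L\ell_j^{B\alpha},\qquad|f^px'-x'|\le\gamma':=3L^j\ell_j^B .
\]
We bound the probability of this for fixed $x'$. If $p=1$, use the last bound of Lemma \ref{lem:jet}. If $p\ge2$, then for some $z\in Z_j$ we have
\[
\sigma(x')\le\eta,\qquad|f^{p-1}x'-z|\le\ell_j,\qquad|f^ix'-z|\ge8\ell_j\quad(0\le i\le p-2).
\]
This event does not depend on the variables at $(j,z)$, and on it neither does $f^{p-1}x'$. By Lemma \ref{lem:jet} its probability is at most $C\eta/a_j$, and conditionally on it $|f^px'-x'|\le\gamma'$ has probability at most $C\gamma'^da_j^{-N}$. Summing over $x'$ and $z$, we get in both cases
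\[
\PP(E_{j,p})\le C\ell_j^{-d}a_j^{-N-1}L^{jd}\ell_j^{B\alpha}\le C\ell_j
\]
if $B$ is large. So almost surely there is $j_0\ge1$ such that no $E_{j,p}$ with $j\ge j_0$ occurs.

Fix an integer $B'\ge B+4+4\log_2L$, and put $j_k=j_0B'^k$ and $\gamma_k=2^{-Bj_k}$. We claim that there are no $x$ and $1\le p\le2^k$ with
\[
\sigma(x)\le\gamma_k,\qquad|f^px-x|\le\gamma_k .
\]
For $k=0$ this is the failure of $E_{j_0,1}$. Suppose the claim holds for $k-1$, and let $x,p$ violate it for $k$. Write $\ell=\ell_{j_k}\ge\gamma_k$. Since $E_{j_k,p}$ fails, $|f^ax-f^bx|<10\ell$ for some $0\le a<b<p$. Put $q=b-a$. Applying $f^{p-b}$, and then $f^q$, we obtain
\[
|f^{p-q}x-x|\le11L^p\ell,\qquad|f^qx-x|\le12L^{2p}\ell .
\]
Since $2p\le4j_{k-1}$, both bounds are at most $\gamma_{k-1}$ by the choice of $B'$. One of $q$ and $p-q$ lies in $[1,2^{k-1}]$, a contradiction. This proves the claim.

Taking the largest $k$ with $\gamma\le\gamma_k$ gives the lemma with $\theta=\log2/\log B'$.
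\end{proof}

\begin{lemma}\label{lem:visits}
There are $\vep>0$ and $q\in\mathbb N$ such that, almost surely, for all large $j$, no orbit segment of length $n_j=\lfloor\vep j\rfloor$ contains $q$ points of $W_j=\{\sigma\le\ell_j^r\}$ that are pairwise at least $10\ell_j$ apart.
\end{lemma}

\begin{proof}
Let $\beta=r\alpha-(r-1)=\alpha^2$, so that $0<\beta\le r-1$. Choose $\vep$ with $L^\vep\le2^{\beta/4}$. Suppose that $f^{t_1}x,\dots,f^{t_q}x$ are such points, with $t_i<n_j$. Let $x'$ be the nearest point to $x$ in a fixed $\ell_j^r$-dense set of at most $C\ell_j^{-rd}$ points, and put $x_i=f_j^{t_i}x'$. By \eqref{eq:tail},
\[
|x_i-f^{t_i}x|\le CL^{n_j}\ell_j^r\le C\ell_j^{r-\beta/4}.
\]
For large $j$ the $x_i$ are thus pairwise at least $8\ell_j$ apart, and
\begin{equation}\label{eq:visits}
\sigma(x_i)\le C\ell_j^{r\alpha-\beta/4}=C\ell_j^{r-1+3\beta/4},\qquad1\le i\le q .
\end{equation}

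Fix $x'$ and the times $t_i$. The points $x_i$ are $\cF_j$-measurable. Condition on $\cF_j$, assume that they are $8\ell_j$-separated, and choose $z_i\in Z_j$ within $\ell_j$ of $x_i$. Condition further on all variables except those at the $(j,z_i)$. Then $\sigma(x_i)$ depends only on the variables at $(j,z_i)$. By independence and Lemma \ref{lem:jet}, the probability of \eqref{eq:visits} is at most $(Cj^2\ell_j^{3\beta/4})^q\le C_q\ell_j^{q\beta/2}$.

Summing over $x'$ and the $t_i$ gives at most $C_qj^q\ell_j^{q\beta/2-rd}$. This is summable in $j$ when $q>2rd/\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
Let $j$ be large. By Lemma \ref{lem:visits}, the visits to $W_j$ of any orbit segment of length $n_j$ lie in at most $q$ balls of radius $10\ell_j$. By Lemma \ref{lem:return} with $\gamma=20\ell_j$, two such visits in the same ball are at least $c'_\omega j^\theta$ apart in time. So there are at most $q(1+n_j/(c'_\omega j^\theta))$ visits.

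Integrating against an invariant measure and dividing by $n_j$ gives $\mu(W_j)\le C_\omega j^{-\theta}$. The proposition follows because $\{\kappa_f\ge k\}\subset\{\sigma\le e^{-k/d}\}$ for $k>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(iii), and of Theorem \ref{thm:inv} for $r<\infty$]
The maps satisfying the conclusions of Propositions \ref{prop:fibres} and \ref{prop:rec} for some constants form a Borel set. Indeed, $\sup_y\#\{x\in f^{-1}y:\kappa_f(x)<k\}$ is lower semi-continuous in $f$, and $\sup_{\mu\in\Minv(f)}\mu\{\kappa_f\ge k\}$ is upper semi-continuous in $f$. As $\PP$ does not depend on $G$, almost every map satisfies both conclusions.

For such a map, Proposition \ref{prop:criterion}(a) applies with $\Psi(t)=C\log t$. This proves upper semi-continuity under \eqref{eq:loglog}, for every finite $r>1$. Moreover, uniformly in $\mu\in\Minv(f)$,
\[
\int_{\{\kappa_f>m\}}\log\kappa_f\,d\mu=\mu\{\kappa_f>m\}\log m+\int_m^\infty\mu\{\kappa_f>t\}\frac{dt}t\le Cm^{-\theta}(1+\log m).
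\]
So every sequence of invariant measures satisfies \eqref{eq:loglog}.
\end{proof}

\subsection{Bounded fibres for $r\ge d+1$}\label{sub:bounded}
Write $j^kg(x)$ for the Taylor polynomial of order $k$ of $v\mapsto g(x+v)-g(x)$. Consider the polynomial maps $P:\R^d\to\R^d$ of degree at most $k$ with $P(0)=0$. Let $\cC_k$ be the closure of the set of those $P$ for which $P(\gamma(s))=o(s^k)$ for some $C^k$ curve with $\gamma(0)=0$ and $\gamma'(0)\ne0$.

We may reparametrize so that one coordinate of $\gamma$ is $s$. The $k$-jets of such curves depend on $k(d-1)$ parameters, and each imposes $kd$ independent linear conditions on $P$. Hence $\cC_k$ is semi-algebraic of codimension at least $k$. Truncation maps $\cC_{k+1}$ into $\cC_k$.

\begin{lemma}\label{lem:mult}
Let $g$ be a $C^k$ map from a neighborhood of $x_0\in\R^d$ to $\R^d$. If $j^kg(x_0)\notin\cC_k$, then the fibres of $g$ have bounded cardinality in some neighborhood of $x_0$.
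\end{lemma}

\begin{proof}
Otherwise there are finite subsets $X_n$ of fibres, shrinking to $x_0$, with $\#X_n\to\infty$. Any finite set has a subset of at most a quarter of its diameter containing a fixed proportion of its points. Iterating this, we find $x_n\in X_n$ whose distances to other points of $X_n$ include $m_n\to\infty$ values, each at least twice the next.

Let $P_n=j^kg(x_n)$. For some positive $\vep_n\to0$,
\[
X_n-x_n\subset S_n:=\{v:|P_n(v)|\le\vep_n|v|^k\}.
\]
The set $\{|v|:v\in S_n\}$ has boundedly many components. So for large $n$ it contains an interval $[t_n,2t_n]$, with $0<t_n\to0$. Apply Proposition \ref{prop:YG} to
\[
\big\{\big(u,\ \vep_n^{-1}t_n^{-k}P_n(t_nu)\big):|u|\le2,\ t_nu\in S_n\big\}.
\]
Since $|u|$ takes every value in $[1,2]$, in one of the charts some partial derivative of some coordinate $u_i$ has modulus at least $c$ at some point. Restrict to the corresponding line and reparametrize by $u_i$. We obtain a curve $u(s)$ with $u_i(s)=u_i(0)+s$ and
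\[
P_n(t_nu(s))=p_n(s)+o(s^k),
\]
where $p_n$ is a polynomial of degree at most $k$ with coefficients $O(\vep_nt_n^k)$.

The polynomial $w\mapsto P_n(t_nu(0)+w)-p_n(w_i/t_n)$ belongs to $\cC_k$, as the curve $t_n(u(s)-u(0))$ shows. It converges to $j^kg(x_0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(i)]
Let $V$ be the space of polynomial maps $\R^N\to\R^N$ of degree at most $d+1$. Fix $G$, and let $f_\omega=\pi\circ(G+\omega)$ for those $\omega\in V$ with $G+\omega\in\mathcal U$. Work in source and target charts from a finite atlas. For fixed $x$, the map $\omega\mapsto j^{d+1}f_\omega(x)$ is a smooth submersion. Thus each $x$-slice of
\[
\mathcal B=\{(x,\omega):j^{d+1}f_\omega(x)\in\cC_{d+1}\}
\]
has dimension at most $\dim V-d-1$.

The map $(x,\omega)\mapsto j^df_\omega(x)$ is $C^1$ and is a submersion in $\omega$. So the preimage of $\cC_d$, which contains $\mathcal B$, is a finite union of $C^1$ manifolds $S$ of dimension at most $\dim V$. On each of them the projection to $x$ is a submersion. If $\dim S=\dim V$, the slices of $S$ have dimension $\dim V-d$, so $\mathcal B\cap S$ is null in $S$ by Fubini's theorem. In all cases, $\mathcal B\cap S$ projects to a null subset of $V$.

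The maps having a $(d+1)$-jet in $\cC_{d+1}$ form an $F_\sigma$ set, and Lebesgue measure on a ball of $V$ shows that this set is shy. All other maps have uniformly bounded fibres, by Lemma \ref{lem:mult} and compactness. Now apply Proposition \ref{prop:criterion}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv} for $r=\infty$]
Fix $n$ and $G$, and let $V$ now consist of the polynomial maps of degree at most $2n$. Their $1$-jets at $n$ distinct points can be prescribed freely. Consider the tuples $(x_0,\dots,x_{n-1},\omega)$ with distinct $x_i$ and $f_\omega x_i=x_{i+1}$ for $i<n-1$, such that either $d+1$ of the $x_i$ are degenerate, or $f_\omega x_{n-1}=x_0$ and $x_0$ is degenerate. They form a finite union of manifolds of codimension at least $nd+1$ in $M^n\times V$, so they project to a null subset of $V$.

The corresponding $F_\sigma$ sets of maps are shy, and so is their union over $n$. Thus almost every map has no degenerate periodic point, and each of its orbits visits $\Sigma_f$ at most $d$ times. Hence $\mu(\Sigma_f)=0$ for all $\mu\in\Minv(f)$, and Theorem \ref{thm:all}(i) applies.
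\end{proof}

\section{Applications to interval maps}\label{sec:interval}

Here shyness refers to the Banach space $C^r([0,1],\R)$. We use \cite[Theorem 4.1]{LW}: if $f$ is a $C^r$ interval map with $r>1$, then $h_\mu(f)=F_f(\mu)$ for every $\mu\in\Minv(f)$.

\begin{proof}[Proof of Corollary \ref{cor:interval}]
Let $M\subset\R^2$ be a smooth closed curve containing $[-2,3]\times\{0\}$, and take $\rho$ small. For $\omega$ as in Subsection \ref{sub:random}, let $\omega'$ be its first component restricted to $[0,1]$. The law of $\omega'$ has compact support.

Let $g\in C^r([0,1],\R)$. If $g+\omega'$ maps into $(0,1)$ for some $\omega$, then $g$ extends to a $C^r$ map $G:M\to[-1,2]\times\{0\}$, and $\pi\circ(G+\omega)=g+\omega'$ on $[0,1]$ for every $\omega$. So the conclusions of Propositions \ref{prop:fibres} and \ref{prop:rec} hold for almost every $f:[0,1]\to(0,1)$. As before, $F_f$ is then upper semi-continuous on $\Minv(f)$, and hence so is $h_\mu(f)$. Equilibrium states exist by compactness.
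\end{proof}

\section{Examples}\label{sec:examples}

We use affine coordinates in which the flat piece of $M$ contains a large cube. Each map below is given on a compact part of that cube and extended to $M$ by a cutoff.

\subsection{The optimal coefficient}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $\chi_0$ be smooth, supported in $(1,2)$ and equal to $1$ on $[5/4,7/4]$. For $(x,t)\in[-1,1]^{d-1}\times[-1,1]$, put
\[
f(x,t)=\Big(x,\ \sum_{n\ge1}n^{-2}e^{-rn^2}\chi_0(2^nt)\sin(e^{n^2}t)\Big).
\]
The $n$-th term has $C^r$ norm $O(n^{-2})$, so $f$ is $C^r$. Let $X_n$ be the set of points of $f^{-1}(0)$ with $2^nt\in[5/4,7/4]$. Then $\log\#X_n=n^2+O(n)$, and $\kappa_f=(r-1)n^2+O(n)$ on $X_n$.

Let $\mu$ be the Dirac mass at a non-degenerate point. Given $b>0$, put $\mu_n=(1-bn^{-2})\mu+bn^{-2}\nu_{X_n}$ for large $n$. Then $\mu_n\to\mu$, $F_f(\mu)=0$ and $\Delta=(r-1)b$. By \eqref{eq:mix}, $\liminf_nF_f(\mu_n)\ge b$.
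\end{proof}

\subsection{A smooth horseshoe that forgets its past}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $\phi_0(y)=y/3$, $\phi_1(y)=(y+2)/3$ and $\phi_2(y)=1/2$. On the three disjoint strips $[2i/5,(2i+1)/5]\times[0,1]$, $i=0,1,2$, put
\[
f(x,y)=(5x-2i,\ \phi_i(y)).
\]
If $d>2$, let $f$ multiply the remaining coordinates by $1/2$; our measures will live where these coordinates vanish. The continuous map
\[
(i_n)_{n\in\mathbb Z}\longmapsto\Big(\sum_{n\ge0}2i_n5^{-n-1},\ \lim_{n\to\infty}\phi_{i_{-1}}\circ\dots\circ\phi_{i_{-n}}(0)\Big)
\]
semi-conjugates the shift to $f$. Let $\mu_t$ be the image of the Bernoulli measure with weights $p_t=(\frac{1-t}2,\frac{1-t}2,t)$. These measures are ergodic, their only positive exponent is $\log5$, and $\mu_t\to\mu_0$ as $t\to0$. On the support of $\mu_0$ the map is injective and non-degenerate, so $F_f(\mu_0)=0$.

Let $t>0$. Almost surely $y$ is the midpoint of a gap of the middle-third Cantor set. It determines, and is determined by, the word $i_{-1}i_{-2}\cdots$ stopped at its first symbol $2$. This word has mean length $1/t$, so its entropy is $H(p_t)/t$ by Wald's identity.

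The image $f(x,y)$ determines $i_0$ and $x$. If $i_0\ne2$, it also determines $y$. If $i_0=2$, which has probability $t$, it is independent of $y$. Therefore $F_f(\mu_t)=H(p_t)\to\log2$.
\end{proof}

\subsection{Infinite fibres for $r<d+1$}
Let $k=\lfloor r\rfloor\le d$ and $R=16k$, and let $\vep>0$ be small in terms of $d$. Take positive sequences with
\begin{equation}\label{eq:lac}
b_1,s_1\le\vep,\qquad b_{j+1}\le\vep b_j,\qquad b_j/s_j\le\vep\,b_{j+1}/s_{j+1}.
\end{equation}
In particular $s_{j+1}\le\vep^2s_j$. Let $w(t)=\sum_{j\ge1}b_j\cos(t/s_j)$, and let $W$ be its $k$-fold integral from $0$. On $[-1,1]^{d-1}\times[-1,1]$ put
\[
f_0(x,t)=\Big(x,\ W(t)+\sum_{i=1}^{k-1}x_it^i\Big).
\]

For small $\omega\in C^r(M,\R^N)$, the map $f=\pi\circ(f_0+\omega)$ equals $f_0+(\omega',\omega'')$ on this cube, where $(\omega',\omega'')\in\R^{d-1}\times\R$ is the tangential part of $\omega$. In the source coordinates $\lambda=x+\omega'(x,t)$ and $t$, for $|\lambda|,|t|\le1/2$, it reads
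\[
(\lambda,t)\mapsto(\lambda,h_\lambda(t)),\qquad h_\lambda(t)=W(t)+\sum_{i=1}^{k-1}\lambda_it^i+u(\lambda,t).
\]
The function $u$ depends only on $\omega$, continuously in $C^k$, and $\|u\|_{C^r}\le C\|\omega\|_{C^r}$.

For $|a|\le1/2$, consider the equations $h_\lambda^{(i)}(a)=0$, $1\le i<k$, in the unknowns $\lambda_1,\dots,\lambda_{k-1}$, with the other coordinates of $\lambda$ set to zero. They form a $C^1$-small perturbation of an invertible triangular homogeneous linear system. So they have a small $1$-Lipschitz solution $\lambda(a)$. Put $e(a,t)=\partial_t^ku(\lambda(a),t)$. Then $h^{(k)}_{\lambda(a)}(t)=w(t)+e(a,t)$.

\begin{lemma}\label{lem:osc}
Suppose that $|e|\le\vep b_1$ and that, for every $j$, the function $e$ varies by at most $\vep b_j$ over distances at most $s_j$. Then there is $a$ such that $h=h_{\lambda(a)}$ satisfies
\[
(-1)^j\big(h(a+Rs_j)-h(a)\big)\ge c\,b_js_j^k\qquad\text{for all }j\ge2 .
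\]
In particular, $f$ has an infinite fibre.
\end{lemma}

\begin{proof}
Let $S_j(t)=e(t,t)+\sum_{i<j}b_i\cos(t/s_i)$. By \eqref{eq:lac}, $S_j$ varies by $O(\vep b_j)$ over distances at most $s_j$.

Start from $t_1=0$, and suppose that $|S_j(t_j)|\le b_j/2$. On $[t_j,t_j+7s_j]$ the function $S_{j+1}=S_j+b_j\cos(t/s_j)$ takes all values in $[-b_j/4,b_j/4]$. Choose $t_{j+1}$ in this interval with $S_{j+1}(t_{j+1})=(-1)^{j+1}b_{j+1}/2$. The $t_j$ converge to some $a$, with $|a-t_j|\le8s_j$.

For $j\ge2$ and $t\in[a,a+Rs_j]$, we then have
\[
h^{(k)}(t)=(-1)^jb_j/2+b_j\cos(t/s_j)+O(R\vep b_j).
\]
By Taylor's formula,
\[
h(a+Rs_j)-h(a)=\frac{(Rs_j)^k}{k!}\int_0^1k(1-v)^{k-1}h^{(k)}(a+Rs_jv)\,dv .
\]
Integration by parts shows that the cosine contributes at most $2kb_j/R=b_j/8$ to the integral. For small $\vep$ the error term also contributes at most $b_j/8$. The inequality follows, and the intermediate value theorem gives infinitely many solutions of $h(t)=h(a)$.
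\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(ii)]
If $r$ is not an integer, take $s_j=B^{-j}$ and $b_j=s_j^{r-k}$, with $B$ so large that \eqref{eq:lac} holds. Then $w$ is a Weierstrass function of class $C^{r-k}$, so $f_0$ is $C^r$. The hypotheses of Lemma \ref{lem:osc} hold for all sufficiently $C^r$-small $\omega$. Thus all maps in an open set have an infinite fibre.

If $r=k$, take $b_j=\vep^j$; then $f_0$ is $C^r$ for any choice of the $s_j$. Let $\mathcal K$ be a compact subset of a small fixed ball around $0$ in $C^r(M,\R^N)$. The functions $\partial_t^ku$ with $\omega\in\mathcal K$ are equicontinuous and do not depend on $W$. So we can choose $s_j$ decreasing fast enough that \eqref{eq:lac} and the hypotheses of Lemma \ref{lem:osc} hold for all $\omega\in\mathcal K$.

Thus the set of $G\in\mathcal U$ for which $\pi\circ G$ has an infinite fibre contains a translate of every compact set of small diameter. Every compactly supported probability measure charges such a compact set, so this set of maps is not shy.

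Finally, let $X_m$ consist of $m$ points of one fibre, and put
\begin{equation}\label{eq:last}
\mu_m=\Big(1-\frac1{\log m}\Big)\mu+\frac1{\log m}\,\nu_{X_m}.
\end{equation}
Then $\mu_m\to\mu$, and $\liminf_mF_f(\mu_m)\ge F_f(\mu)+1$ by \eqref{eq:mix}. This applies in particular to Dirac masses at non-degenerate points, which exist because $h$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Take $f$ in the open set above, so that $b_js_j^k=s_j^r$. Put $\delta=c\,s_{m+2}^r$, with $c$ as in Lemma \ref{lem:osc}. Every $y$ with $|y-h(a)|<\delta$ has at least $m$ preimages under $h$. The image under $h$ of $\{|t|\le1/2:|h'(t)|\le\delta\}$ has measure at most $\delta$. So for some such $y$, all these preimages satisfy $|h'|>\delta$.

The Jacobian of $f$ at the corresponding points is comparable to $|h'|$. Hence some fibre contains a set $X_m$ of $m$ points on which $\kappa_f\le Cm$. Let $\mu$ be the Dirac mass at a non-degenerate point. The measures \eqref{eq:last} then have bounded $\int\log\kappa_f\,d\mu_m$, while $\liminf_mF_f(\mu_m)\ge1>0=F_f(\mu)$.
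\end{proof}

\end{document}
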